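\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ii}{\mathbf{i}}

\title[A short proof of the DDVV and BW inequalities]
{A short proof of the DDVV and BW inequalities for complex matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the DDVV-type inequality of Ge, Li and
Zhou for arbitrary complex matrices, including all cases of equality. The
optimal constant $\frac43$ comes from subtracting two diagonal entries of a
Lagrange multiplier equation. No earlier commutator inequality is used, and the
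B\"ottcher-Wenzel inequality is obtained as a consequence. The quaternionic
inequalities follow, and the argument carries over to every simple Lie algebra,
compact or complex.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}
The normal scalar curvature conjecture of De Smet, Dillen, Verstraelen and
Vrancken \cite{DDVV99} compares intrinsic and extrinsic curvatures of a
submanifold of a real space form. In terms of the shape operators it is a
statement about commutators. For a tuple $B=(B_1,\dots,B_m)$ of $n\times n$
matrices, write
$$F(B):=\sum_{r,s=1}^m\|[B_r,B_s]\|^2,\qquad \sigma(B):=\sum_{r=1}^m\|B_r\|^2,$$
where $[X,Y]=XY-YX$ and $\|X\|^2=\tr(XX^*)$. The conjecture says that
$F\leq\sigma^2$ on real symmetric matrices. This is the DDVV inequality, proved
by Lu \cite{Lu11} and by Ge-Tang \cite{GT08}.

For other classes of matrices one asks for the least $c$ such that
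$F\leq c\,\sigma^2$. Ge \cite{Ge14} found it for real skew-symmetric matrices
and Ge-Xu-You-Zhou \cite{GXYZ17} for Hermitian matrices, both by the method of
\cite{GT08}. The main theorem of Ge-Li-Zhou \cite[Theorem 2.3]{GLZ21} removes
all symmetry assumptions: for arbitrary complex matrices, $c=\frac43$ if
$m\geq3$ and $c=1$ if $m=2$, and the extremal tuples can be listed. See
\cite{GLTZ24} for a survey.

The case $m=2$ is equivalent to the B\"ottcher-Wenzel (BW) inequality
\begin{equation}\label{BW}
\|[X,Y]\|^2\leq2\|X\|^2\|Y\|^2,
\end{equation}
which has several proofs in the real or complex case
\cite{VJ08,BW08,Au10,Lu11,GLLZ20}. Its equality case is due to
Cheng-Vong-Wenzel \cite{CVW10}. The proof in \cite{GLZ21} is a reduction to four
substantial theorems: the inequality of \cite{Ge14}, the equality case in
\cite{GXYZ17}, the complex BW inequality, and the equality case in \cite{CVW10}.

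In Section \ref{sec2} we prove the whole theorem without any of them. Consider a
Hermitian tuple at which $F$ takes its maximum $c$ on the sphere $\sigma=1$, and
diagonalize its longest member. Two diagonal entries of the Lagrange equation,
together with Bessel's inequality, give two numbers $x,w$ with
$$c\leq 1-x+w,\qquad w\leq1-x,\qquad w\leq2x.$$
Hence $c\leq\frac43$, and the extremal tuples can be read off from $w=1-x=2x$.
One identity extends the result to all complex matrices. Finally, the case $m=3$
implies \eqref{BW} with its equality case; this reverses an implication noted in
\cite{GLZ21}.

The closest earlier argument is Lu's proof for real symmetric matrices
\cite{Lu11}. We take from it the use of an extremal tuple, its normalization,
and the Bessel estimate. Lu varies only the length of the longest matrix. He then
needs a separate bound for a quadratic form, which he obtains from a case
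analysis of eigenvalue gaps and a determinant, and which has several families of
equality cases. (For an extension of his lemma to normal matrices see
\cite{GLLZ20}. For a refinement, and a reference to a proof of the lemma by
Lagrange multipliers, see \cite[Section 2]{LY26}.) We vary the whole matrix, and
the single line \eqref{key} takes the place of that lemma. This line is an
eigenvalue bound for a weighted graph Laplacian in the spirit of Anderson-Morley
\cite{AM85} (cf.\ \cite{DB05}), and comparing the extreme entries of an
eigenvector is a familiar device in that subject. The identity \eqref{split}
comes from \cite{GLZ21} and is reproved here. The auxiliary matrix $[X,Y]^*$
occurs in Lu's proof of the BW inequality, and the trilinear form
$\tr([X,Y]Z)$ is central to the recent work of Fox \cite{Fox26}.

The last two sections contain by-products. Section \ref{sec3} deduces the
quaternionic inequalities of \cite{GLZ21}. Section \ref{sec4} repeats the proof
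in a simple Lie algebra. Inequalities of this kind were asked for in
\cite[Section 1]{GLZ21}, and Fox \cite{Fox26} settled the case of two elements.
Table \ref{table1} lists the resulting constants. The inequalities for Clifford
systems and algebras in \cite{GLZ21} are independent of its main theorem, and we
do not discuss them.

\begin{table}[h]
\caption{Optimal constants for $m\geq3$ and where they are proved}\label{table1}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
class & $c$ & proof\\
\hline
Hermitian & $\frac43$ & Theorem \ref{thm-herm}\\
\hline
arbitrary real or complex & $\frac43$ & Theorem \ref{thm-main}\\
\hline
real or complex symmetric & $1$ & Corollary \ref{cor-sym}\\
\hline
arbitrary quaternionic & $\frac83$ & Theorem \ref{thm-quat}\\
\hline
simple Lie algebra, highest root $\theta$ & $\frac23\|\theta\|^2$
 & Theorem \ref{thm-lie}\\
\hline
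real or complex skew-symmetric & $\frac13$ $(n=3)$, $\frac23$ $(n\geq4)$
 & Remark \ref{rem-lie}\\
\hline
\end{tabular}
\end{table}

\section{DDVV-type inequality for complex matrices}\label{sec2}
We use the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr(XY^*)$,
for which the adjoint of $[X,\cdot\,]$ is $[X^*,\cdot\,]$. The group
$K(n,m):=U(n)\times O(m)$ acts on $m$-tuples by
$$(P,R)\cdot(A_1,\dots,A_m):=
\Big(\sum_jR_{j1}P^*A_jP,\ \dots,\ \sum_jR_{jm}P^*A_jP\Big).$$
This action preserves $\sigma$. It also preserves $F$, since $R$ acts on the
array of commutators through the orthogonal matrix $R\otimes R$. For
$\lambda\geq0$ put
$$H_1:=\begin{pmatrix}\lambda&0\\0&-\lambda\end{pmatrix},\quad
H_2:=\begin{pmatrix}0&\lambda\\ \lambda&0\end{pmatrix},\quad
H_3:=\begin{pmatrix}0&-\lambda\ii\\ \lambda\ii&0\end{pmatrix},$$
and call $(\diag(H_1,0),\diag(H_2,0),\diag(H_3,0),0,\dots,0)$ a \emph{Pauli
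tuple}. We have $[H_1,H_2]=2\lambda\ii H_3$ and its cyclic permutations, so a
Pauli tuple has $\sigma=6\lambda^2$ and $F=48\lambda^4=\frac43\sigma^2$.

We begin with the Hermitian case, first obtained in \cite{GXYZ17}.

\begin{thm}\label{thm-herm}
Let $n\geq2$ and $m\geq3$. Every $m$-tuple $A$ of $n\times n$ Hermitian matrices
satisfies $F(A)\leq\frac43\sigma(A)^2$, with equality exactly when the
$K(n,m)$-orbit of $A$ contains a Pauli tuple.
\end{thm}

\begin{proof}
Let $c$ be the maximum of $F$ on the compact set of Hermitian tuples with
$\sigma=1$, and let $A$ be any point where it is attained. The Pauli tuples show
that $c\geq\frac43$. By homogeneity it suffices to prove that $c\leq\frac43$ and
that the orbit of $A$ contains a Pauli tuple.

Diagonalizing the Gram matrix $(\langle A_r,A_s\rangle)$ by $O(m)$, we may assume
that the $A_r$ are pairwise orthogonal and that $x:=\|A_1\|^2\geq\|A_r\|^2$ for
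all $r$. Using $U(n)$, we may also assume that
$$A_1=\diag(a_1,\dots,a_n),\qquad a_1\geq a_j\geq a_2\quad\text{for all }j.$$
The gradient of $F$ in the variable $A_r$ is $4\sum_s[A_s,[A_s,A_r]]$, so the
Lagrange multiplier rule gives
\begin{equation}\label{lagrange}
\sum_s[A_s,[A_s,A_r]]=cA_r,\qquad 1\leq r\leq m.
\end{equation}
(To see that the multiplier is $c$, pair with $A_r$ and sum over $r$.) Since
$cA_1\neq0$, the matrix $A_1$ is not scalar, that is, $a_1>a_2$.

For $i\neq j$ put $w_{ij}=w_{ji}:=2\sum_s|(A_s)_{ij}|^2$, and let $w:=w_{12}$. As
$A_1$ is diagonal,
\begin{equation}\label{mass}
w\leq\sum_{i<j}w_{ij}\leq\sum_{s\geq2}\|A_s\|^2=1-x.
\end{equation}
Let $V$ be the real plane of Hermitian matrices supported on the entries $(1,2)$
and $(2,1)$, and let $E,E'$ be an orthonormal basis of $V$. The $A_s$ are
orthogonal with $\|A_s\|^2\leq x$, so Bessel's inequality gives
\begin{equation}\label{bessel}
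w=\sum_s\langle A_s,E\rangle^2+\sum_s\langle A_s,E'\rangle^2\leq2x.
\end{equation}

Since $[A_s,[A_s,A_1]]=A_s^2A_1-2A_sA_1A_s+A_1A_s^2$, the $(i,i)$ entry of
\eqref{lagrange} for $r=1$ reads
\begin{equation}\label{laplace}
ca_i=\sum_{j\neq i}w_{ij}(a_i-a_j).
\end{equation}
Subtract the equation for $i=2$ from the one for $i=1$ and divide by $a_1-a_2$:
\begin{equation}\label{key}
c=2w+\sum_{j\geq3}\Big(w_{1j}\frac{a_1-a_j}{a_1-a_2}
+w_{2j}\frac{a_j-a_2}{a_1-a_2}\Big)
\leq w+\sum_{i<j}w_{ij}\leq w+1-x,
\end{equation}
because both fractions lie in $[0,1]$. By \eqref{mass} and \eqref{bessel},
$$w\leq\tfrac13(1-x)+\tfrac23(2x)=\tfrac13+x.$$
Therefore $c\leq\frac43$.

Thus $c=\frac43$, which forces $w=1-x=2x$ and $x=\frac13$. Equality throughout
\eqref{mass} means that $A_2,\dots,A_m$ lie in the plane $V$. They are
orthogonal, and their squared norms are at most $\frac13$ and add up to
$\frac23$. So exactly two of them are nonzero, each of squared norm $\frac13$,
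and an element of $O(m-1)$ takes $(A_2,\dots,A_m)$ to
$(\diag(H_2,0),\diag(H_3,0),0,\dots,0)$ with $\lambda=1/\sqrt6$. Finally, only
the weight $w_{12}$ is nonzero, so \eqref{laplace} gives $a_1=-a_2$ and $a_i=0$
for $i\geq3$. Hence $A_1=\diag(H_1,0)$.
\end{proof}

For a tuple $B$ of arbitrary complex matrices, let $B_r^1=\frac12(B_r+B_r^*)$ and
$B_r^2=\frac12(B_r-B_r^*)$, and form the Hermitian $2m$-tuple
$$\widehat B:=(B_1^1,\dots,B_m^1,\ii B_1^2,\dots,\ii B_m^2).$$
We can now prove the theorem of Ge-Li-Zhou.

\begin{thm}\label{thm-main}
Let $B=(B_1,\dots,B_m)$ be a tuple in $M(n,\mathbb C)$, where $n\geq2$.
\begin{enumerate}
\item For $m\geq3$ we have $F(B)\leq\frac43\sigma(B)^2$. Equality occurs exactly
when $\sum_r[B_r,B_r^*]=0$ and the $K(n,2m)$-orbit of $\widehat B$ contains a
Pauli tuple.
\item For $m=2$ we have $F(B)\leq\sigma(B)^2$. Equality occurs exactly when
$B_r=U^*\diag(C_r,0)U$ for $r=1,2$, where $U\in U(n)$ and
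$C_1,C_2\in M(2,\mathbb C)$ satisfy
$$\tr C_1=\tr C_2=0,\qquad\tr(C_1C_2^*)=0,\qquad\|C_1\|=\|C_2\|.$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) The parallelogram law gives $\sigma(\widehat B)=\sigma(B)$. Applied in each
argument of the commutator, together with $\|[X^*,Y^*]\|=\|[X,Y]\|$, it also gives
$$F(\widehat B)=\frac12\sum_{r,s}\big(\|[B_r,B_s]\|^2+\|[B_r^*,B_s]\|^2\big).$$
By the Jacobi identity,
\begin{align*}
\|[X^*,Y]\|^2-\|[X,Y]\|^2&=\big\langle[X,[X^*,Y]]-[X^*,[X,Y]],\,Y\big\rangle\\
&=\big\langle[[X,X^*],Y],\,Y\big\rangle=\big\langle[X,X^*],[Y,Y^*]\big\rangle.
\end{align*}
Taking $X=B_r$, $Y=B_s$ and summing, we get
\begin{equation}\label{split}
F(B)=F(\widehat B)-\frac12\Big\|\sum_r[B_r,B_r^*]\Big\|^2.
\end{equation}
Both assertions now follow from Theorem \ref{thm-herm} applied to $\widehat B$.

(2) Let $\|X\|=\|Y\|=1$ and $\kappa:=\|[X,Y]\|>0$. The matrix
$Z:=[X,Y]^*/\kappa$ has norm one, and
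$$\kappa=\tr([X,Y]Z)=\tr([Y,Z]X)=\tr([Z,X]Y).$$
By the Cauchy-Schwarz inequality each of the three commutators has norm at least
$\kappa$. So part (1) yields
\begin{equation}\label{triple}
6\kappa^2\leq F(X,Y,Z)\leq\tfrac43\cdot3^2=12.
\end{equation}
This proves \eqref{BW}, and hence
$$F(B)=2\|[B_1,B_2]\|^2\leq4\|B_1\|^2\|B_2\|^2\leq\sigma(B)^2.$$

Suppose that equality holds and $B\neq0$. Then $\|B_1\|=\|B_2\|$, and
\eqref{triple} is an equality for $X=B_1/\|B_1\|$, $Y=B_2/\|B_2\|$. By part (1),
after one unitary conjugation both $B_1$ and $B_2$ are complex linear combinations
of the matrices $\diag(H_k,0)$. That is, $B_r=U^*\diag(C_r,0)U$ with $C_1,C_2$
traceless of order two. For any pair of this form, take $\lambda=1$ and write
$C_1=\sum u_kH_k$, $C_2=\sum v_kH_k$ with $u,v\in\mathbb C^3$. Then
$[C_1,C_2]=2\ii\sum(u\times v)_kH_k$, and Lagrange's identity gives
$$F(B)=16|u\times v|^2=4\|C_1\|^2\|C_2\|^2-4|\tr(C_1C_2^*)|^2.$$
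This equals $\sigma(B)^2$ if and only if $\|C_1\|=\|C_2\|$ and $\tr(C_1C_2^*)=0$,
which proves both necessity and sufficiency.
\end{proof}

\begin{rem}
The tuples $(H_1,H_2,\ii H_3)$ and $(H_1,H_2)$ are real and attain equality. So
neither constant can be lowered for real matrices.
\end{rem}

The factor $2$ in \eqref{bessel} is the dimension of $V$. For real symmetric
matrices this dimension is $1$, and we recover the original DDVV inequality along
with its complex version from \cite{GLZ21}.

\begin{cor}\label{cor-sym}
Let $n,m\geq2$. Every $m$-tuple $B$ of complex symmetric $n\times n$ matrices
satisfies $F(B)\leq\sigma(B)^2$. Equality occurs exactly when
$\sum_r[B_r,B_r^*]=0$ and some element of $O(n)\times O(2m)$ takes $\widehat B$ to
$(\diag(H_1,0),\diag(H_2,0),0,\dots,0)$ for some $\lambda\geq0$.
\end{cor}

\begin{proof}
The tuple $\widehat B$ is real symmetric, so by \eqref{split} it suffices to treat
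real symmetric tuples. Follow the proof of Theorem \ref{thm-herm} with $O(n)$ in
place of $U(n)$. The pair $(H_1,H_2)$ shows that $c\geq1$. Now $V=\mathbb RE$, so
\eqref{bessel} becomes $w\leq x$, and \eqref{key} gives $c=1$ and $w=x$.

Equality in the Bessel estimate puts $E$ in the span of those $A_s$ with
$\|A_s\|^2=x$. Rotate these among themselves so that $A_1=\sqrt x\,E$, diagonalize
this new $A_1$, and run the argument again. This time $A_1=\diag(H_1,0)$, so all
fractions in \eqref{key} equal $\frac12$, and equality there forces $w=1-x$. Thus
$x=\frac12$ and $A_2,\dots,A_m\in\mathbb RE$. By orthogonality only one of them is
nonzero, and it equals $\pm\diag(H_2,0)$.
\end{proof}

\section{DDVV-type inequality for quaternionic matrices}\label{sec3}
As in \cite{GLZ21}, we pass to complex matrices through the standard embedding
$$\Psi:M(n,\mathbb H)\longrightarrow M(2n,\mathbb C),\qquad
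X_1+X_2\mathbf j\longmapsto
\begin{pmatrix}X_1&X_2\\-\overline{X_2}&\overline{X_1}\end{pmatrix}.$$
It is real linear, respects products and adjoints, and doubles both the rank and
the squared norm (cf.\ \cite{Z97}).

\begin{thm}\label{thm-quat}
Let $B=(B_1,\dots,B_m)$ be a tuple in $M(n,\mathbb H)$.
\begin{enumerate}
\item For $m\geq3$ we have $F(B)\leq\frac83\sigma(B)^2$. Equality occurs exactly
when $\Psi(B):=(\Psi(B_1),\dots,\Psi(B_m))$ satisfies the equality condition of
Theorem \ref{thm-main}$(1)$.
\item For $m=2$ we have $F(B)\leq2\sigma(B)^2$. Equality occurs exactly when
$B_r=uq_ru^*$ for $r=1,2$, where $u\in\mathbb H^n$ is a unit vector and $q_1,q_2$
are perpendicular imaginary quaternions of equal length.
\end{enumerate}
\end{thm}

\begin{proof}
We have $F(\Psi(B))=2F(B)$ and $\sigma(\Psi(B))=2\sigma(B)$. So Theorem
\ref{thm-main} gives everything except the form of the equality condition in (2).

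Suppose that equality holds there and $B\neq0$, and put
$S:=\sum_r(B_r^*B_r+B_rB_r^*)$. Theorem \ref{thm-main}(2) gives
$\rank\Psi(S)\leq2$, so $S$ has rank one and $\ker S=u^\perp$ for a unit vector
$u$. Both $B_r$ and $B_r^*$ vanish on $\ker S$, whence $B_r=uq_ru^*$ with
$q_r\in\mathbb H$. For any pair of this form,
$$F(B)=8|\operatorname{Im}q_1\times\operatorname{Im}q_2|^2,\qquad
\sigma(B)=|q_1|^2+|q_2|^2,$$
and $F(B)=2\sigma(B)^2$ is equivalent to the stated condition on $q_1,q_2$.
\end{proof}

\begin{rem}
The triple $(\ii,\mathbf j,\mathbf k)$ attains equality in (1). Scaling two
nonzero matrices to the same norm turns (2) into the quaternionic BW inequality
$\|[X,Y]\|^2\leq4\|X\|^2\|Y\|^2$ of \cite{GLZ21}, with its equality case.
\end{rem}

\section{DDVV-type inequality for simple Lie algebras}\label{sec4}
The subtraction leading to \eqref{key} is a pairing with the highest root of
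$\mathfrak{su}(n)$, and in this form it makes sense more generally.

Let $\mathfrak g$ be a compact simple Lie algebra with an invariant inner product,
and let $\mathfrak t$ be a maximal abelian subalgebra. We recall the standard
facts that we need (cf.\ \cite{BtD85,Hu72}). There is an orthogonal decomposition
$\mathfrak g=\mathfrak t\oplus\bigoplus_{\alpha>0}V_\alpha$, indexed by the
positive roots $\alpha\in\mathfrak t$. Each $V_\alpha$ is a plane on which
$T\in\mathfrak t$ acts as $\langle\alpha,T\rangle J$, where $J$ is a rotation by a
right angle. Every element of $\mathfrak g$ is conjugate to a dominant element of
$\mathfrak t$. If $T\neq0$ is dominant and $\alpha$ is a positive root other than
the highest root $\theta$, then
\begin{equation}\label{roots}
0\leq\langle\alpha,T\rangle\leq\langle\theta,T\rangle,\qquad
\langle\theta,T\rangle>0,\qquad
\langle\alpha,\theta\rangle\leq\tfrac12\|\theta\|^2.
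\end{equation}
Fix a unit vector $E\in V_\theta$. Then $[E,JE]=\theta$, so the tuple
$\Theta:=(\theta/\|\theta\|,E,JE,0,\dots,0)$ has $\sigma=3$ and
$F=6\|\theta\|^2$.

On $\mathfrak g^{\mathbb C}=\mathfrak g\oplus\ii\mathfrak g$ set
$\|X+\ii Y\|^2=\|X\|^2+\|Y\|^2$ and $(X+\ii Y)^*=-X+\ii Y$. For a tuple $B$ in
$\mathfrak g^{\mathbb C}$ define $\widehat B$ as before, so that $\ii\widehat B$
is a tuple in $\mathfrak g$.

\begin{thm}\label{thm-lie}
For $m\geq3$, every $m$-tuple $B$ in $\mathfrak g^{\mathbb C}$ satisfies
$$F(B)\leq\tfrac23\|\theta\|^2\sigma(B)^2.$$
Equality occurs exactly when $\sum_r[B_r,B_r^*]=0$ and $\ii\widehat B$ is taken to
a multiple of $\Theta$ by an inner automorphism of $\mathfrak g$ and an element of
$O(2m)$.
\end{thm}

\begin{proof}
The adjoint of $[X,\cdot\,]$ is again $[X^*,\cdot\,]$, so \eqref{split} holds with
the same proof, and it suffices to treat tuples in $\mathfrak g$. Let $A$ maximize
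$F$ on $\sigma=1$, with value $c$. The tuple $\Theta$ shows that
$c\geq\frac23\|\theta\|^2$. We may assume that the $A_r$ are orthogonal, that
$x=\|A_1\|^2$ is the largest squared norm, and that $A_1\in\mathfrak t$ is
dominant.

Let $w_\alpha$ be the sum of the squared norms of the $V_\alpha$-components of the
$A_s$. As in \eqref{mass} and \eqref{bessel}, we have
$w_\theta\leq\sum_\alpha w_\alpha\leq1-x$ and $w_\theta\leq2x$. The multiplier rule
gives $c\langle A_1,T\rangle=\sum_s\langle[A_1,A_s],[T,A_s]\rangle$ for all
$T\in\mathfrak t$, that is,
\begin{equation}\label{lie-laplace}
cA_1=\sum_{\alpha>0}w_\alpha\langle\alpha,A_1\rangle\,\alpha.
\end{equation}
Pair this with $\theta$, divide by $\langle\theta,A_1\rangle$ and use
\eqref{roots}:
$$c\leq\tfrac12\|\theta\|^2\Big(w_\theta+\sum_{\alpha>0}w_\alpha\Big)
\leq\tfrac12\|\theta\|^2(w_\theta+1-x)\leq\tfrac23\|\theta\|^2.$$
Hence equality holds and $w_\theta=1-x=2x$. As in Theorem \ref{thm-herm}, exactly
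two of $A_2,\dots,A_m$ are nonzero, and they form an orthogonal basis of
$V_\theta$ with squared norms $x=\frac13$. By \eqref{lie-laplace}, $A_1$ is a
positive multiple of $\theta$.
\end{proof}

\begin{rem}\label{rem-lie}
For $\mathfrak{so}(n)$ with the Frobenius norm, $\|\theta\|^2=\frac12$ if $n=3$
and $\|\theta\|^2=1$ if $n\geq5$. The case $n=4$ follows from
$\mathfrak{so}(4)\subset\mathfrak{so}(5)$, as $\Theta$ can be chosen in
$\mathfrak{so}(4)$. This gives the constants $\frac13$ and $\frac23$ of
\cite{Ge14,GLZ21} for skew-symmetric matrices.

Moreover, the argument for \eqref{triple} works in $\mathfrak g^{\mathbb C}$, with
$\tr(XY)$ replaced by the complex bilinear extension of $-\langle X,Y\rangle$ from
$\mathfrak g$. It yields $\|[X,Y]\|\leq\|\theta\|\,\|X\|\,\|Y\|$, the inequality
that Fox \cite[Theorem 1.1]{Fox26} proved by a second variation argument.
\end{rem}

\end{document}
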